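\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the decomposition of\\ symmetric planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kang and Spr\"ussel showed that a planar triangulation with a symmetry
fixing a given cell is obtained from a girdle, a fyke net, or a skeleton
by filling faces with near-triangulations. We give a short,
self-contained proof of their theorem, with the same building blocks and
the same multiplicities.
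\end{abstract}

\section{Introduction}

Planar maps and graphs are much easier to count once a root or a
labelling has destroyed their symmetries. Rooted triangulations were
counted by Tutte~\cite{Tutte62} and Brown~\cite{Brown}, and labelled
planar graphs, asymptotically, by Gim\'enez and Noy~\cite{GN}. For
unlabelled cubic planar graphs, Stufler~\cite{Stufler} recently found the
asymptotic number by a method that avoids a full description of the
symmetries. Exact counting through cycle index sums does call for such a
description, preferably a \emph{constructive decomposition}: one that can
be reversed and that produces each object a known number of times.

Kang and Spr\"ussel~\cite{KS} gave such a decomposition for simple
triangulations rooted at a vertex, an edge, or a face. A triangulation
with a reflection arises in exactly two ways by filling the sides of a
\emph{girdle}. One with a rotation of given order arises in exactly one
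way by filling faces of a \emph{fyke net}. One with a dihedral group of
given order arises in exactly two ways by filling faces of a
\emph{skeleton}. In each case the admissible fillings are described
explicitly. These are Theorems~7.1, 7.3, and~7.4 of~\cite{KS}, with the
accompanying remarks; all our comparisons refer to the arXiv version.

We prove these statements as Theorems~\ref{thm:refl}, \ref{thm:rot},
and~\ref{thm:both}. The main simplification concerns rotations.
In~\cite{KS}, the poles are located with Brouwer's theorem and a system of
shortest paths, and the fillings are analysed by an infinite descent. We
locate the poles with Euler's formula. We then regard each level of the
fyke net as the boundary of a component $K$ of $T-V(C)$, where $T$ is the
triangulation and $C$ is a cycle. Every neighbour of $K$ lies on $C$, and
this observation shows both that the conditions on the fillings are
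necessary and that they allow the net to be recovered. For groups with
reflections, we work in a single fundamental domain. One criterion for
double edges then serves girdles and skeletons alike, and the case
distinctions for skeletons reduce to two conditions on a pair of paths.

The building blocks are not new. Girdles and the argument of
Section~\ref{sec:refl} go back to Tutte~\cite{Tutte80}, while fyke nets
and skeletons are due to~\cite{KS}. Lemma~\ref{lem:action} is a classical
fact about periodic maps of the sphere (see~\cite{CK}), which we prove
for completeness; its first part is the Riemann--Hurwitz count familiar
from quotient maps~\cite{Liskovets,AFP}. The triangles in
condition~(S1) below play the role of the minus-triangles in Krikun's
decomposition of triangulations into layers~\cite{Krikun}. No result of
these papers is assumed.

Section~\ref{sec:prelim} fixes the terminology, and
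Section~\ref{sec:sym} describes how the symmetries act on the sphere.
Sections~\ref{sec:refl}--\ref{sec:both} find the three building blocks
inside a symmetric triangulation. The theorems are stated and proved in
Section~\ref{sec:constr}, and Section~\ref{sec:disc} contains closing
comments.

\section{Preliminaries}\label{sec:prelim}

A \emph{map} is a connected graph embedded in the sphere. Its vertices,
edges, and faces are its \emph{cells}. A \emph{triangulation} is a simple
map with at least four vertices whose faces are triangles. Our
constructions can also produce the triangle itself, which we always
discard; $K_4$, which is left out in~\cite{KS}, needs no special
treatment. Throughout, $T$ is a triangulation rooted at a cell $c_0$, and
$\Aut(c_0,T)$ is the group of its automorphisms that fix $c_0$, including
those that reverse the orientation. We let automorphisms act on the
sphere through the barycentric subdivision, whose triangles are called
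\emph{flags}. The barycentre of a cell $c$ is surrounded by $2d(c)$
flags, where $d(c)$ is the degree of $c$; edges have degree two. The
barycentre of $c_0$ is denoted by $p_0$.

A \emph{near-triangulation} is a simple map with an outer face bounded by
a cycle, all other faces being triangles. It is rooted at a vertex and an
incident edge of that cycle. A \emph{chord} is an edge off the outer
cycle with both ends on it. To \emph{fill} a face bounded by a cycle, we
glue in a near-triangulation whose outer cycle has the same length, at a
root vertex and edge chosen once and for all. If a group permutes the
faces to be filled freely, we fill one face of each orbit and use the
group to copy the filling to the others. Conversely, a triangulation
containing a map induces a unique filling in each face of that map
bounded by a cycle.

Filling faces of a simple map creates no loops. Moreover, as the fillings
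are simple too,
\begin{equation}\label{eq:double}
\parbox{0.85\textwidth}{every double edge of the result consists of a
chord in some filled face $f$ and an edge outside the closure of $f$.}
\end{equation}

A \emph{cactus} is a map that is the boundary of one of its faces, its
\emph{outer face}. Its blocks are bridges and cycles, and its other faces
are the interiors of these cycles. The boundary of any face of a map is a
cactus. Besides the Jordan curve theorem and Euler's formula, we use
three textbook facts (see~\cite{Diestel}): the faces of a $2$-connected
map are bounded by cycles; two blocks of a graph share at most one
vertex; and a connected union of blocks contains every path between two
of its vertices.

\section{Symmetries of triangulations}\label{sec:sym}

In this section $M$ is any map whose faces are bounded by cycles, rooted
at a cell $c_0$. An automorphism that fixes a flag fixes the three
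adjacent flags, so it is the identity. The stabiliser of a cell $c$
therefore acts freely on the flags around $c$, as a subgroup of the
dihedral group $D_{d(c)}$. Near any fixed point, a non-trivial
automorphism thus acts as a rotation of a disc if it preserves the
orientation, and as a reflection otherwise. We call the non-trivial
elements of $\Aut(c_0,M)$ \emph{rotations} and \emph{reflections}
accordingly. Every non-trivial subgroup is of one of the following three
kinds.

\begin{lemma}\label{lem:action}
Let $\Gamma$ be a subgroup of $\Aut(c_0,M)$.
\begin{enumerate}
\item If $\Gamma$ is generated by a rotation, then it fixes a second
  barycentre $p_1$ and acts freely away from $p_0$ and $p_1$.
\item If $\Gamma$ is generated by a reflection, then the fixed points
  form a Jordan curve, the \emph{mirror}, whose two sides are exchanged.
\item If $\Gamma\cong D_n$ with $n\ge2$, then its $n$ mirrors all contain
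  $p_0$ and $p_1$ and are otherwise disjoint. They cut the sphere into
  $2n$ lunes, which $\Gamma$ permutes simply transitively.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m=|\Gamma|$. The quotient of the sphere by $\Gamma$ is a closed
orientable surface; let $\chi$ be its Euler characteristic. In the
barycentric subdivision, edges and flags have orbits of size $m$, while a
vertex with a stabiliser of order $r$ has an orbit of size $m/r$. Hence
\[
  2=m\chi-\sum\Bigl(m-\frac mr\Bigr),
\]
summed over the orbits of vertices. So $\chi>0$, which forces $\chi=2$,
and the sum equals $2m-2$. The point $p_0$ contributes $m-1$. Every other
non-zero term is at least $m/2$, so there is exactly one, and it has
$r=m$.

(ii) The fixed points form a $2$-regular subgraph of the subdivision,
which contains a Jordan curve. The reflection exchanges the two flags at
each edge of this curve. It therefore exchanges the two sides and has no
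further fixed points.

(iii) A reflection normalises the group of rotations and fixes $p_0$, so
it fixes $p_1$. A common point of two mirrors is fixed by a rotation, so
it is $p_0$ or $p_1$. This gives the $2n$ lunes, and the action on them
can be read off near $p_0$.
\end{proof}

In cases (i) and (iii), the cell $c_0$ and the cell $c_1$ with barycentre
$p_1$ are the \emph{north} and \emph{south pole}; we use the same words
for $p_0$ and $p_1$. In a triangulation, a pole can be an edge only if
the rotation group has order $2$, and a face only if it has order $3$.
The rotations then permute its vertices transitively.

In cases (ii) and (iii), a \emph{chamber} $\Lambda$ is a closed side of
the mirror or a closed lune. Its \emph{walls} are the mirror in
case~(ii), and the two arcs $\mu_0,\mu_1$ from $p_0$ to $p_1$ that bound
it in case~(iii). A point other than a pole lies in two chambers only if
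it is on a wall between them. Consequently,
\begin{equation}\label{eq:chamber}
\parbox{0.85\textwidth}{if $x,\gamma x\in\Lambda$ with
$1\ne\gamma\in\Gamma$, then $\gamma x=x$, and either $x$ is a pole or
$\gamma$ is the reflection in a wall containing $x$.}
\end{equation}

\begin{lemma}\label{lem:wall}
Let $e$ be an edge of $M$ that lies in $\Lambda$ and is parallel to no
other edge in $\Lambda$. Then $e$ belongs to a double edge if and only if
some wall of $\Lambda$ contains both ends of $e$ but not $e$ itself.
\end{lemma}

\begin{proof}
The reflection in such a wall maps $e$ to a parallel edge. Conversely,
let $e'$ be parallel to $e$. An edge contained in no chamber crosses a
mirror or passes through a pole, so an element of $\Gamma$ exchanges its
ends. By~\eqref{eq:chamber}, this cannot happen to $e'$. Thus
$e'=\gamma e''$ for some $\gamma\ne1$ and some edge $e''$ in $\Lambda$.
By~\eqref{eq:chamber} again, $\gamma$ fixes the ends of $e''$, so
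$e''=e$. If both ends are poles, one of the two walls is as required.
Otherwise $\gamma$ is the reflection in a wall, and this wall is as
required.
\end{proof}

\section{Reflective symmetries}\label{sec:refl}

Let $R$ be a path or a cycle, and let $A$ be a set of vertices no two of
which are consecutive on $R$. To \emph{sew} two copies of $R$ along $A$,
identify the two copies of $R-A$ and join the two copies of each vertex
of $A$ by a \emph{crossing edge}. Each edge of $R$ with an end in $A$
then gives a triangle, which we make a face. Two such faces with a common
crossing edge form a \emph{diamond}.

\begin{definition}[Girdle]
A \emph{girdle} is obtained from two discs, its \emph{sides}, bounded by
copies of a cycle $R$ of length at least three, by sewing these copies
along a set $A$ of \emph{outer vertices}. A cell is \emph{central} if it
is fixed by the reflection that exchanges the copies.
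\end{definition}

\begin{lemma}\label{lem:girdle}
The cells of $T$ fixed by a reflection $\varphi$, together with their
boundaries, form a girdle whose sides are exchanged by $\varphi$.
\end{lemma}

\begin{proof}
Whenever the mirror passes from a vertex into a face, it runs to the
midpoint of the opposite edge, whose ends $\varphi$ exchanges, and then
through the next face to its third vertex. This vertex differs from the
first, as $T$ is not a triangle. So the mirror consists of edges of $T$
and diagonals of diamonds. Fix one side of the mirror. Each diamond has
one vertex $a$ strictly on that side, and different diamonds have
different such vertices, since $T$ has only one edge $a\varphi(a)$.
Replacing each diagonal by the path of length two through its vertex $a$
therefore gives a cycle $R$. The cycles $R$ and $\varphi(R)$ are sewn
along the set of these vertices.
\end{proof}

\section{Rotative symmetries}\label{sec:rot}

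We start with the observation on which this section rests.

\begin{lemma}\label{lem:third}
Let $C$ be a cycle of $T$, let $K$ be a component of $T-V(C)$, and let
$O$ be the face of $K$ that contains $C$. A face of $T$ with an edge in
$K$ lies in $O$ if and only if its third vertex is on $C$.
\end{lemma}

\begin{proof}
The third vertex has a neighbour in $K$, so it lies on $C$ or in $K$. In
the first case the face lies in $O$. In the second it is itself a face of
$K$, and it does not contain $C$.
\end{proof}

Orient the sphere, and let $Z=\langle\rho\rangle$ be a group of order
$m\ge2$ acting as in Lemma~\ref{lem:action}(i). \emph{Invariant} will
mean invariant under $Z$. A \emph{latitude} is an invariant cycle that
separates $p_0$ from $p_1$. We traverse it clockwise around $p_0$ and
write $[x,y]$, $(x,y]$, and so on, for its intervals. A \emph{path to} a
subgraph meets that subgraph only in its last vertex.

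\begin{definition}[Ring]
Let $C$ be a latitude with a non-empty invariant set $B$ of vertices,
called \emph{bases}. A \emph{ring on $(C,B)$} is an invariant map that
consists of $C$, a cactus $H$ strictly south of $C$ with $C$ in its outer
face, and \emph{liaison edges} from $C$ to $H$. We call $H$ the
\emph{layer}, and the ends of the liaison edges on $C$ and $H$
\emph{sources} and \emph{targets}. We require the following.
\begin{itemize}
\item[(R1)] $H$ has a \emph{centre}, which is either a cycle with $c_1$
  in its interior or $c_1$ itself, as a vertex or a bridge of $H$.
\item[(R2)] $H$ is the union of its centre and its paths from targets to
  the centre.
\item[(R3)] Each source lies on only one liaison edge, and $(v,v']$
  contains a base whenever $v,v'$ are consecutive sources.
\end{itemize}
The last vertices of the paths in (R2) are the \emph{bases of the
centre}. The faces between consecutive liaison edges are \emph{segments},
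and the interiors of the cycles of $H$ other than the centre are
\emph{leaves}.
\end{definition}

\begin{lemma}\label{lem:ring}
Every ring is $2$-connected.
\end{lemma}

\begin{proof}
By invariance there are at least two sources, so deleting a vertex of $C$
leaves the ring connected. For a vertex $y$ of $H$, we show that each
component $U$ of $H-y$ contains a target. If $U$ misses the centre, then
by (R2) a vertex of $U$ lies on a path from a target to the centre. This
path meets $y$ only later, so it starts in $U$. If $U$ meets the centre,
then $y\ne c_1$, and $U$ contains all of the centre except possibly $y$.
Let $W$ be a shortest path in $H$ from a target to the centre. The
distinct vertices $y$ and $\rho^{-1}y$ are equally far from the centre,
so they do not both lie on $W$. Hence $W$ or $\rho W$ avoids $y$ and
starts in $U$.
\end{proof}

The \emph{cap} at $c_0$ is the union of the closed triangles containing
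$c_0$. It is a wheel, two triangles with a common edge, or one triangle.
Let $C_0$ be its boundary cycle. Let $B_0=V(C_0)$, except that the two
ends of $c_0$ are omitted if $c_0$ is an edge.

\begin{definition}[Fyke net]
A \emph{fyke net of order $m$} is a simple invariant map made of
\begin{itemize}
\item a cap at $c_0$;
\item $k\ge0$ rings with centres $C_1,\dots,C_k$, the first on
  $(C_0,B_0)$ and each further one on the preceding centre with its
  bases;
\item the cell $c_1$ and its boundary, all vertices of which lie on
  $C_k$.
\end{itemize}
The division into rings is part of the data. If $C_k$ is a cycle, the
faces between $C_k$ and $c_1$, if any, are called
\emph{pseudo-antarctic}. Each is bounded by an arc of $C_k$ and one edge
of the closure of $c_1$.
\end{definition}

By Lemma~\ref{lem:ring}, all faces of a fyke net are bounded by cycles.
By Lemma~\ref{lem:action}(i), $Z$ permutes the faces other than poles
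freely. Now suppose that $Z\le\Aut(c_0,T)$.

\begin{construction}\label{con:net}
Start with the cap of $T$. Its boundary $C_0$ is a latitude, because
$\rho$ moves every cell of the cap except $c_0$. Suppose we have reached
a latitude $C$ with bases $B$. If $C$ contains a vertex of $c_1$, it
contains all of them, and we stop. Otherwise, let $K$ be the component of
$T-V(C)$ that contains the vertices of $c_1$, and let $O$ be its face
containing $C$. The boundary $L$ of $O$ is an invariant cactus, the
\emph{level}. As $c_1$ is a cell of $K$ other than $O$, it lies inside a
cycle of $L$ or belongs to $L$. If it is an edge of $L$, then by symmetry
it has $O$ on both sides and is a bridge. So $L$ has a centre as in~(R1).

From each base, walk along $C$ to the first vertex $v$ with a neighbour
in $K$, possibly the base itself. Select the \emph{leftmost} edge from
$v$ to $K$, that is, the first one met when turning around $v$ through
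the south, starting from the edge of $C$ that enters $v$. These are the
liaison edges. The layer $H$ is the union of the centre and all paths in
$L$ from targets to the centre. Stop if the centre is $c_1$; otherwise
repeat with the centre and its bases.
\end{construction}

Each step gives a ring; (R3) holds because no walk from a base passes a
source. The layer is a union of blocks of $L$, since a path traversing a
cycle of $L$ may use either arc. The number of vertices south of $C$
decreases, so the process ends. Adding $c_1$ and its boundary, we obtain
\emph{the fyke net of $T$}.

This is the fyke net of~\cite{KS}. Indeed, by Lemma~\ref{lem:third}, $L$
consists of the vertices and edges of $K$ on faces that meet $C$, which
is how levels are defined there. The parts of $L$ outside $H$ hang from
single vertices, and are those lost in~\cite{KS} on passing to a
$2$-connected subgraph.

By Lemma~\ref{lem:ring}, a segment of any ring is bounded by two liaison
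edges $vw$ and $v'w'$, the arc $P=[v,v']$, and a path $Q$ in the layer
from $w$ to $w'$, possibly of length zero. Let $u$ be the first base in
$(v,v']$.

\begin{definition}
A filling $N$ of this segment is \emph{$2$-layered} if
\begin{itemize}
\item[(S1)] the inner face at each edge of $Q$ has its third vertex on
  $P$;
\item[(S2)] the inner face at $v'w'$ has its third vertex $x$ in $[v,u)$;
\item[(S3)] if the ring has only two sources, then $vv'$ is not an edge
  of $N$.
\end{itemize}
\end{definition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\fill[black!15] (3,0) to[out=25,in=155] (6,0) -- cycle;
\fill[black!5] (0,0) -- (3,2) -- (3,0) -- cycle;
\draw[very thick] (0,0) rectangle (6,2);
\draw (0,0) -- (3,2) -- (3,0) -- (6,2);
\draw (3,0) to[out=25,in=155] (6,0);
\foreach \p in {(0,0),(1.5,0),(3,0),(4,0),(5,0),(6,0),(0,2),(3,2),(6,2)}
  \fill \p circle (2pt);
\node[left] at (0,0) {$v$};   \node[right] at (6,0) {$v'$};
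\node[left] at (0,2) {$w$};   \node[right] at (6,2) {$w'$};
\node[below] at (3,0) {$x$};  \node[below] at (4,0) {$u$};
\node[below] at (0.8,0) {$P$}; \node[above] at (1.5,2) {$Q$};
\end{tikzpicture}
\caption{A $2$-layered filling. The shaded regions are triangulated
further; the darker one is the pocket.}
\label{fig:segment}
\end{figure}

By (S1), no chord joins two vertices of $Q$, as it would cut off an edge
of $Q$ from $P$. By (S2), the edge $xv'$ and the arc $[x,v']$ enclose a
possibly empty \emph{pocket} (Figure~\ref{fig:segment}). The closed
pocket misses $Q$ and contains every edge of $N$ with an end in $(x,v']$,
except $v'w'$. In particular, $v'w'$ is the only edge of $N$ from $v'$ to
$Q$.

\begin{lemma}\label{lem:recognise}
A ring on $(C,B)$ contained in $T$ is the one that
Construction~\ref{con:net} builds on $(C,B)$ if and only if $T$ induces a
$2$-layered filling in each of its segments.
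\end{lemma}

\begin{proof}
The layer $H$ of the ring is connected, avoids $C$, and contains or
encloses $c_1$. Hence $H\subseteq K$.

Suppose the ring comes from the construction. An edge of $Q$ is a bridge
of $L$, or lies on a cycle of $L$ that has the segment on its outside.
Either way, the face of $T$ at this edge within the segment lies in $O$,
and Lemma~\ref{lem:third} gives (S1). The third vertex $x$ of the face at
$v'w'$ is adjacent to $w'$. It is not in $K$, because $v'w'$ is leftmost,
so it is on $C$ and hence in $[v,v')$. The walk from $u$ ends at $v'$, so
no vertex of $[u,v')$ has a neighbour in $K$. This gives (S2). If there
are only two sources, then $\rho$ exchanges them, so an edge $vv'$ of $T$
is a pole and does not lie in $N$. This gives (S3).

Conversely, suppose all fillings are $2$-layered. By (S1) and
Lemma~\ref{lem:third}, every side of an edge of $H$ that faces a segment
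faces $O$. So $H\subseteq L$, and bridges of $H$ are bridges of $L$; if
$H$ is a single vertex, it lies in $L$ because it is a target. The cycles
of $H$ are blocks of the cactus $L$. Thus $H$ is a connected union of
blocks of $L$, and has the same centre.

Since $K$ is connected, avoids $C$, and contains $w'$, it does not enter
the pocket. Hence no vertex of $(x,v')$ has a neighbour in $K$, and
$v'w'$ is the leftmost edge from $v'$ to $K$. By (S2), all bases in
$(v,v']$ lie in $(x,v']$, so they all select $v'w'$. These intervals
cover $C$ and each contains a base, so the construction selects exactly
the given liaison edges. All paths in $L$ from targets to the centre lie
in $H$, so by (R2) it also selects the given layer.
\end{proof}

\section{Reflective and rotative symmetries}\label{sec:both}

Let $n\ge2$. A \emph{string} is a simple map formed by a non-empty row of
edges and cycles. Each of these has an entry vertex and a different exit
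vertex, and each exit is the next entry. The first entry and the last
exit are the \emph{ends}. A string is the union of two paths $R_0,R_1$
from its first to its last end, one along either side.

\begin{definition}[Skeleton]
A \emph{wedge} is a string with sets $A_i\subseteq V(R_i)$ for $i=0,1$,
no two vertices of $A_i$ being consecutive on $R_i$, such that
\begin{itemize}
\item[(W1)] every common edge of $R_0$ and $R_1$, and every common vertex
  other than the ends, meets $A_0\cup A_1$;
\item[(W2)] no end lies in $A_0\cap A_1$, and if $n\ge4$, no end lies in
  $A_0\cup A_1$.
\end{itemize}
To \emph{unfold} it, place a copy in each of $2n$ lunes, with the first
end to the north and with neighbouring copies mirror images of each
other. Sew facing copies of $R_i$ along $A_i$. An end outside
$A_0\cup A_1$ becomes a pole. An end in $A_0\cup A_1$ gives $n$ vertices
joined cyclically by $n$ crossing edges. For $n=3$ these bound a face,
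and for $n=2$ we merge them into one edge; this face or edge is the pole.
A \emph{skeleton of order $n$} is an unfolded wedge that is simple. Its
\emph{segments} are the interiors of the cycles of the copies.
\end{definition}

In the chamber containing the original wedge, the vertices on the wall
$\mu_i$ are those of $R_i-A_i$. Condition (W1) says that the two walls
touch only at the poles. The faces other than segments are triangles
fixed by reflections. The parameters used in~\cite[Section~7.3]{KS} are
visible in the wedge: they are the lengths of the two sides of each
cycle, the lengths of the paths before, between, and after the cycles,
and the positions of the diamonds and types of the poles, which $A_0$ and
$A_1$ record.

\begin{lemma}\label{lem:skeleton}
If $D_n\cong\Gamma\le\Aut(c_0,T)$, then the union of the girdles of the
$n$ reflections in $\Gamma$ is a skeleton. Its wedge is determined by a
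chamber $\Lambda$ with walls labelled $\mu_0,\mu_1$.
\end{lemma}

\begin{proof}
Let $s_i$ be the reflection in $\mu_i$. A face other than a pole meets at
most one mirror, since otherwise a rotation would fix it. If $\mu_i$
passes through such a face, then one edge of the face therefore lies in
$\Lambda$. It joins a vertex on $\mu_i$ to a vertex $a$ off $\mu_i$, and
the edge $as_i(a)$ meets $\mu_i$. Let $R_i$ consist of these edges of
$\Lambda$ and of the vertices and edges contained in $\mu_i$. Let $A_i$
be the set of the vertices $a$. As in Lemma~\ref{lem:girdle}, the
uniqueness of the edge $as_i(a)$ makes $R_i$ a path, on which no two
vertices of $A_i$ are consecutive.

If $c_0$ is a vertex, both paths begin there. Otherwise
$n=d(c_0)\in\{2,3\}$, and $\Lambda$ contains exactly one flag at $p_0$.
One wall, say $\mu_0$, leads directly to the vertex $a$ of this flag. The
other meets the edge $as_1(a)$ in its midpoint and continues through a
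face that is not a pole. So both paths begin at $a$, and
$a\in A_1\setminus A_0$. The south pole is treated in the same way, which
gives (W2).

Away from the poles, $R_i$ arises by pushing $\mu_i$ into $\Lambda$
across faces fixed by $s_i$, and none of these faces is used for both
walls. So $R_0$ and $R_1$ do not cross. By the Jordan curve theorem they
visit their common vertices in the same order, and their union is a
string. A common vertex or edge that misses $A_0\cup A_1$ lies in both
walls, and so can only be a vertex that is a pole. This gives (W1).
Finally, the girdles consist of the images of $R_0$, $R_1$, and the edges
$as_i(a)$ under $\Gamma$, and these form the unfolded wedge.
\end{proof}

\section{Constructions}\label{sec:constr}

We can now state the three parts of the theorem of Kang and Spr\"ussel.
Triangulations and building blocks are counted up to isomorphisms that
preserve their roots and markings.

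\subsection{Reflective symmetries}

Here a girdle is rooted at a central cell $c_0$, and its mirror is given
a direction. A filling of a side is \emph{chordless outside $A$} if each
of its chords has an end in the set $A$ of outer vertices.

\begin{theorem}\label{thm:refl}
The group $\Aut(c_0,T)$ contains a reflection if and only if $T$ is
obtained from a girdle rooted at $c_0$ by filling both sides
symmetrically with one near-triangulation that is chordless outside $A$.
Each such $(T,c_0)$ arises from exactly two choices of girdle and
filling.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:girdle}, a triangulation with a reflection is a
symmetrically filled girdle. Conversely, any symmetric filling of a
girdle gives a map with triangular faces and a reflection, whose fixed
cells are the central ones. The edges in a chamber are those of one
filling, and the vertices on the wall are those of $R-A$.
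By~\eqref{eq:double} and Lemma~\ref{lem:wall}, the map is simple if and
only if the filling is chordless outside $A$.

A choice of girdle and filling thus amounts to $(T,c_0)$ together with a
direction in which a mirror leaves $p_0$. If $\Aut(c_0,T)$ contains $r$
reflections, it has order $2r$, and there are $2r$ such directions. Each
has a stabiliser of order two, so they form exactly two orbits.
\end{proof}

The two directions of a given girdle lie in the same orbit exactly when
$r$ is even. This is the distinction made in~\cite[Remark~7.2]{KS}.

\subsection{Rotative symmetries}

Since `leftmost' refers to an orientation, isomorphisms in this
subsection preserve the orientation.

\begin{theorem}\label{thm:rot}
Let $m\ge2$. The group $\Aut(c_0,T)$ contains a rotation of order $m$ if
and only if $T$ is obtained from a fyke net of order $m$ with north pole
$c_0$ by filling each orbit of leaves and of pseudo-antarctic faces with
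an arbitrary near-triangulation, and each orbit of segments with a
$2$-layered one. This is a bijection between such rooted triangulations
and filled fyke nets.
\end{theorem}

\begin{proof}
Construction~\ref{con:net} and Lemma~\ref{lem:recognise} show that every
such $T$ is obtained. Conversely, a filled net has triangular faces and
is invariant under $Z$. Suppose we know that it is simple. Then
Lemma~\ref{lem:recognise}, applied to one ring after another, shows that
Construction~\ref{con:net} recovers the net, and with it the fillings.
The group $Z$ is also determined, as the only subgroup of order $m$ of
the cyclic group of rotations. So it remains to exclude a double edge. As
in~\eqref{eq:double}, let it consist of a chord $e$ in a face $f$ and an
edge $e'$ outside the closure of $f$.

No chord of a segment joins two vertices of its path $Q$. Hence an edge
with both ends in a layer belongs to that layer or lies inside one of its
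cycles. Since two blocks share at most one vertex, $f$ is not a leaf. For
the same reason, an edge with both ends on a latitude $C_i$ lies on or
south of $C_i$, unless it is $c_0$ and $i=0$. So $f$ is a segment or a
pseudo-antarctic face directly south of some $C_i$. It meets $C_i$ in an
arc $P$, which contains an end $y$ of $e$.

Suppose that the other end is in the next layer. All edges from $y$ to
that layer lie in the closure of one segment, namely the one with
$y\in[v,v')$. Indeed, if $y=v$, then by (S2) the preceding segment
contains no such edge except the shared liaison edge. This contradicts
the choice of $e$ and $e'$.

So both ends lie on $P$. The faces directly south of $C_i$ divide it into
arcs, and by symmetry each arc has at most half of its edges. Either
$e'=c_0$, in which case the ends of $e$ are antipodal on $C_0$, or $e'$
lies in the closure of another of these faces, in which case two arcs
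share both ends of $e$. In both cases there are just two arcs, and $e$
joins the ends of $P$. For a segment, this is excluded by (S3). For a
pseudo-antarctic face, the ends of $P$ are already joined by a boundary
edge, so $e$ cannot occur in a simple filling.
\end{proof}

\begin{remark}
Condition (S3) appears in~\cite[Lemma~5.5]{KS}, but is not repeated in
the definition of `$2$-layered' in Section~7.2 there. It is needed to
avoid a double edge. Note also that fillings related by a rotation of the
net give the same filled net. If a flag at $p_0$ is marked in both the
triangulation and the net, no such identifications remain.
\end{remark}

\subsection{Reflective and rotative symmetries}

Here a skeleton is given by its wedge, with the paths $R_0,R_1$ and the
two ends distinguished. A filling of a segment is \emph{$2$-sided
chordless} if, for $i=0,1$, every chord with both ends on $R_i$ has an
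end in $A_i$.

\begin{theorem}\label{thm:both}
Let $n\ge2$. The group $\Aut(c_0,T)$ has a subgroup isomorphic to $D_n$
if and only if $T$ is obtained from a skeleton of order $n$ with north
pole $c_0$ by filling each orbit of segments with a $2$-sided chordless
near-triangulation. Each such $(T,c_0)$ arises from exactly two choices
of skeleton and fillings.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:skeleton}, such a triangulation is a symmetrically
filled skeleton. Conversely, any symmetric filling of a skeleton gives a
map with triangular faces on which $D_n$ acts. The mirrors avoid the
segments, so the union of the girdles is the given skeleton. The edges in
a chamber form a filled string, which is simple because its cycles are
blocks. By~\eqref{eq:double} and Lemma~\ref{lem:wall}, the map is simple
if and only if no chord has both ends in $R_i-A_i$ for some $i$.

Any direction in which a mirror of $\Aut(c_0,T)$ leaves $p_0$ can serve
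as the start of $\mu_0$. It determines the reflection $s_0$, the group
generated by $s_0$ and a rotation of order $n$, and the chamber up to
$s_0$. The choices therefore correspond to the orbits of these
directions, of which there are two, as in Theorem~\ref{thm:refl}.
\end{proof}

\begin{remark}
Whether a wedge unfolds to a simple map can be read off from the wedge.
By Lemma~\ref{lem:wall}, the edges of the string cause no double edge if
and only if, for $i=0,1$, every edge with both ends in $R_i-A_i$ belongs
to $R_i$. The crossing edges on the orbit of a vertex
$a\in A_0\cup A_1$ form a matching if $a$ is on only one of the paths, a
$2n$-cycle if $a\in A_0\cap A_1$, and an $n$-cycle otherwise. So the only
further condition is that, for $n=2$, all common vertices of $R_0$ and
$R_1$ other than the ends lie in $A_0\cap A_1$.
\end{remark}

\section{Discussion and outlook}\label{sec:disc}

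Girdles and skeletons are determined by the mirrors, so the only
restriction on their fillings is the absence of double edges, which
Lemma~\ref{lem:wall} decides. A rotation has no mirror, and the fillings
of a fyke net must also ensure that the net can be found again. The proof
separates these two tasks: (S1) identifies the layer, (S2) identifies the
liaison edges, and (S3) removes the one kind of double edge that they
still allow. Turning the decomposition into cycle index sums requires, in
addition, generating functions for the three classes of fillings. As
in~\cite{KS}, that step is not carried out here.

\end{document}
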